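\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\bPhi}{\bar\Phi}
\newcommand{\tY}{\tilde Y}
\newcommand{\tW}{\tilde W}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{A Short Proof of the Self-normalized Cram\'er Type\\
Moderate Deviation Theorem under Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Chen, Shao and Wu on
moderate deviations for self-normalized block sums of geometrically
$\beta$-mixing random variables. The original proof quotes the theorem of
Jing, Shao and Wang for independent variables, which carries most of the
difficulty. We derive that theorem from the ordinary Berry--Esseen inequality
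by one change of measure and two conditionings. The only other result needed
is Rosenthal's inequality for independent variables. The error term and the
range are unchanged, and the endpoint $\delta=r-2$ of the moment condition,
excluded in the original, is covered. Studentized sums and geometric moment
contracting processes are also treated.
\end{abstract}

\section{Introduction}\label{intro}

Dividing a sum by the root of the sum of squares limits the effect of any one
large observation. A few moments are then enough to make the normal
approximation accurate far into the tail. Let $\xi_1,\dots,\xi_k$ be
independent, with $E\xi_i=0$ and $\sum_i E\xi_i^2=1$. With $0/0=0$ and
$\bPhi=1-\Phi$, put
\[
 W=\frac{\sum_i\xi_i}{(\sum_i\xi_i^2)^{1/2}},\qquad
 L_x=\sum_{i=1}^k Eg\big((1+x)\xi_i\big),\quad\text{where }
 g(u)=\min(u^2,|u|^3).
\]
The basic result is Theorem 2.1 of Jing, Shao and Wang \cite{JSW}.

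\begin{theorem}\label{indep}
There are absolute constants $c,A>0$ such that
\[
 \frac{P(W\ge x)}{\bPhi(x)}=\exp\big(O(1)L_x\big),\qquad |O(1)|\le A,
\]
for every $x\ge0$ with $x^2\max_iE\xi_i^2\le1$ and $L_x\le c(1+x)^2$.
\end{theorem}

Chen, Shao and Wu \cite{CSW} carried this estimate over to block sums of weakly
dependent variables; an expanded version of their paper is \cite{CSWX}. Their
proof for $\beta$-mixing sequences combines three quoted results: the theorem
of \cite{JSW}, Berbee's coupling \cite{Berbee}, and the moment inequality of
Shao and Yu \cite{SY}. The first is by far the hardest. Its proof removes
large observations through a recursion, and for bounded $x$ it relies on the
Berry--Esseen bound for Student's statistic \cite{BBG}. A later route, due to
Shao and Zhou \cite{SZ}, goes through a randomized concentration inequality.
Refinements under third moments are in \cite{Wang,GSS}, and a martingale
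version is in \cite{FGLS}. Recently Jirak \cite{Jirak} and Zhang, Liu and Zhang
\cite{ZLZ} obtained the rate $n^{-1/2}$ under dependence and fourth moments,
for statistics with different denominators.

Our aim is to prove the main theorem of \cite{CSW} simply and without quoting
any of these results. In particular we prove Theorem \ref{indep}. Two
observations make this short.
\begin{itemize}
\item[(i)] After the denominator is linearized, what remains is the
probability that a sum falls in a window whose width depends on the same
variables. Split the variables into two groups. The window lies inside one of
two windows, each depending on a single group. Given that group, the ordinary
Berry--Esseen inequality applies to the other.
\item[(ii)] Given the set $J$ of indices of the large observations, the other
observations are independent and bounded. Discarding all the large ones at
once costs a factor $e^{C|J|}$, whose expectation is $e^{O(L_x)}$.
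\end{itemize}
The first observation replaces the concentration inequality and the second
replaces the recursion. Both work for small and large $x$ alike.

The other ingredients are known. The change of measure is Cram\'er's. The
linearization, the truncation at order $1/(1+x)$ and the Cauchy--Schwarz bound
for large observations come from Shao \cite{Shao} and \cite{JSW}. Conditioning
on part of a sample is an old device for $U$-statistics \cite{CJ}, although we
have not seen it used as in (i). The comparison with independent blocks is the
strategy of \cite{CSW}. We carry it out with a classical total variation
estimate, which also yields the moment bound that we need.

Section \ref{dep} fixes the dependence conditions, Section \ref{main} states
the theorems, and Section \ref{proofs} contains the proofs.

\section{Dependence Measures}\label{dep}

The sequence $(X_i)_{i\ge1}$ need not be stationary. Below, $a_1,a_2$ and
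$\tau$ are positive constants.

\subsection{$\beta$-mixing}
Let
\[
 \beta(h)=\sup_t E\sup\big\{|P(B\mid X_i,\,i\le t)-P(B)|:\
 B\in\sigma(X_i,\,i\ge t+h)\big\}.
\]
The sequence is geometrically $\beta$-mixing if
\begin{equation}\label{beta}
 \beta(h)\le a_1e^{-a_2h^\tau},\qquad h\ge1 .
\end{equation}

\subsection{Functional dependence measures}
Suppose that $X_i=G_i(\dots,\varepsilon_{i-1},\varepsilon_i)$ with
$(\varepsilon_l)_{l\in\mathbb Z}$ i.i.d. Form $X_i^{(h)}$ by replacing all
$\varepsilon_l$, $l\le i-h$, with independent copies. Geometric moment
contraction \cite{WuShao,Wu} is the condition
\begin{equation}\label{gmc}
 \sup_i\|X_i-X_i^{(h)}\|_r\le a_1e^{-a_2h^\tau},\qquad h\ge1 .
\end{equation}

\section{Main results}\label{main}

Assume that, for some $r>2$ and $c_1,c_2>0$,
\begin{equation}\label{mom}
 EX_i=0,\qquad \|X_i\|_r\le c_1,\qquad
 E(X_{i}+\dots+X_{i+m-1})^2\ge c_2^2m\qquad(i,m\ge1).
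\end{equation}

\subsection{Block Normalized Sums}
Fix $0<\alpha_2\le\alpha_1<1$. Blocks of length
$m_1=\lfloor n^{\alpha_1}\rfloor$ alternate with gaps of length
$m_2=\lfloor n^{\alpha_2}\rfloor$. With $k=\lfloor n/(m_1+m_2)\rfloor$, define
\[
 Y_j=\sum_{i=1}^{m_1}X_{(j-1)(m_1+m_2)+i},\qquad
 W_n=\frac{\sum_{j=1}^kY_j}{(\sum_{j=1}^kY_j^2)^{1/2}} .
\]
This is the big-block-small-block statistic of \cite{CSW}. Their interlacing
statistic is the case $\alpha_1=\alpha_2$.

\subsection{Moderate Deviation under Geometric $\beta$-mixing}

\begin{theorem}\label{th1}
Assume \eqref{mom} and \eqref{beta}. There are constants $c_0,A>0$, depending
only on $c_1/c_2,a_1,a_2,r,\tau$, and an integer $n_0$, depending also on
$\alpha_1,\alpha_2$, with the following property. For $n\ge n_0$ and
$0<\delta\le\min(1,r-2)$,
\begin{equation}\label{th1a}
 \frac{P(W_n\ge x)}{\bPhi(x)}
 =\exp\big(O(1)(1+x)^{2+\delta}n^{-(1-\alpha_1)\delta/2}\big)
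\end{equation}
when $0\le x\le c_0\min(n^{(1-\alpha_1)/2},n^{\alpha_2\tau/2})$, and
\begin{equation}\label{th1b}
 \frac{P(W_n\ge x)}{\bPhi(x)}
 =1+O(1)(1+x)^{2+\delta}n^{-(1-\alpha_1)\delta/2}
\end{equation}
when $0\le x\le c_0\min(n^{(1-\alpha_1)\delta/(4+2\delta)},n^{\alpha_2\tau/2})$.
In both formulas $|O(1)|\le A$.
\end{theorem}

For $\delta<r-2$ this is Theorem 3.1 of \cite{CSW}. The requirement that $n$ be
large is implicit there, and it cannot be dropped from \eqref{th1a}. Indeed,
let the $X_i$ be random signs, independent except that $X_3=-X_1$. The
hypotheses hold with $c_2^2=1/3$, but $W_4=0$ when $\alpha_1=\alpha_2=1/4$.

The theorem also holds for the Studentized sum $W_n^*$, whose denominator uses
$Y_j-k^{-1}\sum_lY_l$ in place of $Y_j$. For $W_n^*\ge x$ is equivalent to
$W_n\ge y$ with $y=x(1+x^2/k)^{-1/2}$. By \eqref{gauss} below,
$\log(\bPhi(y)/\bPhi(x))=O((1+x)^4/k)$, and the error term absorbs this in the
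stated ranges.

\subsection{Moderate Deviation under Geometric Moment Contraction}

\begin{theorem}\label{th2}
Theorem \ref{th1} remains true with \eqref{gmc} in place of \eqref{beta}, and
with $a_1/c_2$ in place of $a_1$ in the list of parameters.
\end{theorem}

Here $a_1$ has the units of $X_i$, which explains the ratio. Theorem 3.4 of
\cite{CSW} corresponds to $\alpha_1=\alpha_2$ and $\delta=r-2\le1$.

\section{Proofs}\label{proofs}

We treat bounded independent variables first, then general independent
variables, and then dependent blocks. We quote two textbook inequalities for
independent centered variables $\eta_i$ with $\sigma^2=\sum_iE\eta_i^2>0$; see
\cite{Petrov}. They are the Berry--Esseen inequality and, for $2\le p\le3$,
Rosenthal's inequality:
\[
 \sup_t\Big|P\Big(\sum_i\eta_i\le\sigma t\Big)-\Phi(t)\Big|
 \le\frac{C}{\sigma^3}\sum_iE|\eta_i|^3,\qquad
 E\Big|\sum_i\eta_i\Big|^p\le C\Big(\sigma^p+\sum_iE|\eta_i|^p\Big).
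\]
Until Theorem \ref{indep} is proved, the positive constants $c,C$ and those in
$O(\cdot)$ are absolute. Their values may change from line to line.

Let $\phi=\Phi'$ and $M(u)=e^{u^2/2}\bPhi(u)=\int_0^\infty e^{-ut}\phi(t)\,dt$
for $u\ge0$. The integral shows that $M(u)$ decreases, that $uM(u)$ increases,
and that $M(u)\ge c/(1+u)$. The last bound says that
$\phi(u)/\bPhi(u)\le C(1+u)$. Hence, for $x\ge0$ and $y\le x$,
\begin{equation}\label{gauss}
 \bPhi(x)\ge e^{-C(1+x)^2},\qquad \bPhi(y)\le e^{C(1+x)(x-y)}\bPhi(x).
\end{equation}

\begin{lemma}\label{bounded}
Let $x\ge0$ and $b=1+x$. Let $z_i$ be finitely many independent variables with
$|z_i|\le3/b$. Put $S=\sum_iz_i$ and $V=(\sum_iz_i^2)^{1/2}$, and suppose that
\begin{equation}\label{gamma}
 b\sum_i|Ez_i|+b^2|EV^2-1|+b^3\sum_iE|z_i|^3\le\gamma .
\end{equation}
Then $P(S\ge xV)\le e^{C\gamma}\bPhi(x)$. If $\gamma\le cb^2$, then also
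$P(S>xV)\ge e^{-C\gamma}\bPhi(x)$.
\end{lemma}

\begin{proof}
By \eqref{gauss} the upper bound is trivial when $\gamma>cb^2$. So we assume
that $\gamma/b^2$ is below a small absolute constant. Put $t_i=z_i-xz_i^2/2$
and $T=\sum_it_i-x/2$. Then
\[
 S-xV=T+x(V-1)^2/2 .
\]
With $B=\{|T|\le x(V-1)^2/2\}$, it is therefore enough to prove
\begin{equation}\label{goal}
 P(T>0)=e^{O(\gamma)}\bPhi(x),\qquad P(B)\le C\gamma e^{C\gamma}\bPhi(x).
\end{equation}

\emph{Step 1: change of measure.} For $0\le\lambda\le2b$ let
$\psi(\lambda)=\log Ee^{\lambda T}$ and
$dP_\lambda=e^{\lambda T-\psi(\lambda)}dP$. The $z_i$ stay independent under
$P_\lambda$. Since $|t_i|\le\frac52|z_i|$, we have $|\lambda t_i|\le15$, so the
law of each $z_i$ is changed by a bounded density. Thus
$\sum_iE_\lambda|z_i|^3\le C\gamma/b^3$, and
\begin{equation}\label{third}
 |\psi'''(\lambda)|\le\sum_iE_\lambda|t_i-E_\lambda t_i|^3\le\frac{C\gamma}{b^3},
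 \qquad
 \Big|\frac{d}{d\lambda}E_\lambda V^2\Big|
 =\Big|\sum_i\Cov_\lambda(z_i^2,t_i)\Big|\le\frac{C\gamma}{b^3}.
\end{equation}
Also $\Var t_i=Ez_i^2+O(|Ez_i|/b+bE|z_i|^3)$. Hence \eqref{gamma} gives
$\psi''(0)=1+O(\gamma/b^2)$ and $\psi'(0)=ET=-x+O(\gamma/b)$. Integrating the
first bound in \eqref{third}, we get
\[
 \psi''(\lambda)=1+O(\gamma/b^2),\quad
 \psi'(\lambda)=\lambda-x+O(\gamma/b),\quad
 \psi(\lambda)=\tfrac12(\lambda-x)^2-\tfrac12x^2+O(\gamma).
\]
If $x\le1$, fix $\lambda=x$. If $x>1$, then $\psi'(0)<0<\psi'(2x)$, and we fix
$\lambda\in(0,2x)$ with $\psi'(\lambda)=0$. Write $Q=P_\lambda$ and
$\sigma^2=\psi''(\lambda)=\Var_QT$. In both cases
\[
 E_QT=O(\gamma/b^3),\qquad \lambda\sigma=x\big(1+O(\gamma/b^2)\big),\qquad
 \psi(\lambda)=-x^2/2+O(\gamma).
\]
By \eqref{third} and the Berry--Esseen inequality,
$\sup_t|Q(T\le t)-\Phi(t/\sigma)|\le C\gamma/b^3$. The function
$e^{-\lambda t}1\{t>0\}$ has total variation at most $2$. Integration by parts
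and the three properties of $M$ therefore give
\[
 E_Q[e^{-\lambda T};T>0]=M(\lambda\sigma)+O(\gamma/b^3)
 =M(x)\big(1+O(\gamma/b^2)\big).
\]
Multiplying by $e^{\psi(\lambda)}$ proves the first part of \eqref{goal}.

\emph{Step 2: two groups.} By \eqref{third},
$\Var_Qt_i\le(C\gamma/b^3)^{2/3}\le1/4$ for each $i$, while $\sigma^2\ge3/4$.
Put indices into a set $I_1$ until their variances add up to at least $1/4$,
and let $I_2$ contain the rest. Each group has total variance at least $1/4$.
By the Berry--Esseen inequality, for every interval $K$ of length $|K|$,
\begin{equation}\label{anti}
 Q\Big(\sum_{i\in I_l}t_i\in K\Big)\le C\big(|K|+\gamma/b^3\big),\qquad l=1,2.
\end{equation}
Write $b^2(V^2-1)=H_1+H_2$, where
\[
 H_l=\sum_{i\in I_l}b^2(z_i^2-E_Qz_i^2)+\tfrac12b^2(E_QV^2-1).
\]
The last term is $O(\gamma)$, by \eqref{gamma} and the second bound in
\eqref{third}. Under $Q$ the other terms are independent, centered and bounded
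by $9$, and their variances total at most $b^4\sum_iE_Qz_i^4\le C\gamma$. Since
$e^u\le1+u+Cu^2$ for $|u|\le27$, it follows that
\begin{equation}\label{cosh}
 E_Q\cosh(3H_l)\le e^{C\gamma}.
\end{equation}

Now $(V-1)^2\le\min(|V^2-1|,|V^2-1|^2)$ and $|V^2-1|\le2\max_l|H_l|/b^2$. So on
$B$, for the index $l$ with the larger $|H_l|$, we have both
$\lambda|T|\le2|H_l|$ and $|T|\le2H_l^2/b^3$. Condition on the variables in
$I_l$ and apply \eqref{anti} to the other group. This gives
\begin{align*}
 E_Q[e^{-\lambda T};B]
 &\le\sum_{l=1}^2E_Q\big[e^{2|H_l|};\,|T|\le2H_l^2/b^3\big]\\
 &\le\frac{C}{b^3}\sum_{l=1}^2E_Q\big[e^{2|H_l|}(H_l^2+\gamma)\big]
 \le\frac{C\gamma e^{C\gamma}}{b^3}.
\end{align*}
The last step uses \eqref{cosh}, together with $u^2e^{2|u|}\le C(\cosh3u-1)$
and $e^{2|u|}\le2\cosh3u$. Multiplying by
$e^{\psi(\lambda)}\le Cb\,e^{C\gamma}\bPhi(x)$ proves the second part of
\eqref{goal}.
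\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{indep}]
Let $b=1+x$, $J=\{i:|b\xi_i|>3\}$, $q_i=P(i\in J)$ and $\ell_i=Eg(b\xi_i)$, so
that $L_x=\sum_i\ell_i$. Then $q_i\le\ell_i$. Also $q_i\le4/9$, because
$b^2E\xi_i^2\le4$. Given $J$, the $\xi_i$ with $i\notin J$ are independent, and
each is distributed as a variable $z_i$ having the law of $\xi_i$ given
$|b\xi_i|\le3$. We have
\[
 (1-q_i)Ez_i=-E[\xi_i;\,i\in J],\qquad
 Ez_i^2-E\xi_i^2=q_iEz_i^2-E[\xi_i^2;\,i\in J].
\]
Since $g(u)=u^2$ for $|u|>3$ and $|u|^3\le3g(u)$ for $|u|\le3$, we obtain
\[
 b|Ez_i|\le2\ell_i,\qquad b^2|Ez_i^2-E\xi_i^2|\le\ell_i,\qquad
 b^3E|z_i|^3\le6\ell_i .
\]
Moreover $b^2\sum_{i\in J}Ez_i^2\le9|J|$. Hence $(z_i)_{i\notin J}$ satisfies
the hypotheses of Lemma \ref{bounded} with $\gamma=9(L_x+|J|)$ at level $x$,
and therefore also at every level in $[0,x]$.

The lower bound comes from the event $J=\emptyset$:
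\[
 P(W\ge x)\ge e^{-CL_x}\bPhi(x)\prod_i(1-q_i)\ge e^{-(C+2)L_x}\bPhi(x).
\]
For the upper bound we show that
\begin{equation}\label{givenJ}
 P(W\ge x\mid J)\le e^{C(L_x+|J|)}\bPhi(x).
\end{equation}
If $J=\emptyset$, this is Lemma \ref{bounded}. If $|J|\ge\max(1,x^2)$, the right
side is at least $1$ by \eqref{gauss}. In the remaining case $1\le|J|<x^2$, put
$y=(x^2-|J|)^{1/2}$. Two applications of the Cauchy--Schwarz inequality give
\[
 \sum_{i\in J}\xi_i+y\Big(\sum_{i\notin J}\xi_i^2\Big)^{1/2}
 \le|J|^{1/2}\Big(\sum_{i\in J}\xi_i^2\Big)^{1/2}
   +y\Big(\sum_{i\notin J}\xi_i^2\Big)^{1/2}
 \le x\Big(\sum_i\xi_i^2\Big)^{1/2}.
\]
So $W\ge x$ forces
$\sum_{i\notin J}\xi_i\ge y(\sum_{i\notin J}\xi_i^2)^{1/2}$. Lemma
\ref{bounded} at level $y$ and \eqref{gauss} now give \eqref{givenJ}, because
$b(x-y)\le2(x^2-y^2)=2|J|$. Finally, take expectations in \eqref{givenJ} and use
\[
 Ee^{C|J|}=\prod_i\big(1+(e^C-1)q_i\big)\le\exp(e^CL_x).\qedhere
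\]
\end{proof}

We turn to dependent variables. Rescale so that $c_2=1$, and put $p=\min(r,3)$.
Constants may now depend on $c_1,a_1,a_2,r,\tau$. The next lemma is classical;
see Eberlein \cite{Eberlein} for the first part and Yoshihara \cite{Yoshihara}
for the second.

\begin{lemma}\label{tv}
Assume \eqref{mom}. Let $U=(U_1,\dots,U_d)$ consist of sums of the $X_i$ over
intervals of total length at most $m$, each starting at least $h$ steps after
the previous one ends. Let $\tilde U$ have independent coordinates with the
same marginal laws. Then $|P(U\in D)-P(\tilde U\in D)|\le d\beta(h)$ for all
Borel sets $D$. If $|F(u)|\le(\sum_j|u_j|)^2$, then
\begin{equation}\label{holder}
 |EF(U)-EF(\tilde U)|\le2(c_1m)^2\big(d\beta(h)\big)^{1-2/r}.
\end{equation}
\end{lemma}

\begin{proof}
By the definition of $\beta$, making $U_j$ independent of
$(U_{j+1},\dots,U_d)$ changes the law of $(U_j,\dots,U_d)$ by at most
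$\beta(h)$ on any set. Doing this for $j=1,\dots,d-1$ proves the first claim.
Let $\mu,\nu$ be the laws of $U,\tilde U$. The measure $|\mu-\nu|$ has mass at
most $2d\beta(h)$ and is dominated by $\mu+\nu$. By Minkowski's inequality,
$\int|F|^{r/2}d(\mu+\nu)\le2(c_1m)^r$. H\"older's inequality for $|\mu-\nu|$
gives \eqref{holder}.
\end{proof}

\begin{lemma}\label{block}
Assume \eqref{mom} and \eqref{beta}, and let $Y$ be a sum of $m$ consecutive
$X_i$. Then
\[
 EY^2\le Cm,\qquad Eg(sY/\sqrt m)\le Cs^p+s^2\rho(m)\quad(s>0),
\]
where $\rho$ depends only on $c_1,a_1,a_2,r,\tau$ and decays faster than every
power of $m$.
\end{lemma}

\begin{proof}
Taking $F(u)=u_1u_2$ in \eqref{holder} gives
$|EX_iX_{i+h}|\le C\beta(h)^{1-2/r}$. This is summable in $h$, so
$EY^2\le Cm$.

Cut the $m$ indices into pieces of length $h=\lceil m^{(p-2)/4}\rceil$, the
last possibly shorter. Since $g(u+v)\le8g(u)+8g(v)$, we may treat the odd and
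the even pieces separately. Let $U_j$ be the sums over the pieces of one
parity. Rosenthal's inequality and the variance bound give
\[
 E\Big|\sum_j\tilde U_j\Big|^p\le C(m^{p/2}+mh^{p-1})\le Cm^{p/2}.
\]
As $g(u)\le|u|^p$, we get $Eg(s\sum_j\tilde U_j/\sqrt m)\le Cs^p$. As
$g(u)\le u^2$, \eqref{holder} shows that replacing $\tilde U$ by $U$ adds at
most $Cs^2m(me^{-a_2h^\tau})^{1-2/r}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th1}]
Put $b=1+x$, $N=n^{1-\alpha_1}$ and $R=b^{2+\delta}N^{-\delta/2}$. We choose
$c_0\le1/2$ small and then $n_0$ large. For $n\ge n_0$, in the range of
\eqref{th1a},
\begin{equation}\label{range}
 N/4\le k\le n,\qquad b^2\le4c_0^2\min(N,n^{\alpha_2\tau}),
\end{equation}
and $\rho(m_1)\le1/n$. Let $\tY_1,\dots,\tY_k$ be independent with the marginal
laws of $Y_1,\dots,Y_k$, and let $\tW_n$ be their self-normalized sum. Set
$\xi_j=\tY_j/(\sum_lE\tY_l^2)^{1/2}$. The denominator is at least
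$(km_1)^{1/2}$, so Lemma \ref{block} with $s=b/\sqrt k$ yields
\begin{equation}\label{check}
 \max_jE\xi_j^2\le C/N,\qquad L_x\le Cb^2(b^2/N)^{(p-2)/2}\le CR .
\end{equation}
By \eqref{range}, Theorem \ref{indep} applies if $c_0$ is small, and gives
$P(\tW_n\ge x)=e^{O(R)}\bPhi(x)$. This is at least $e^{-Cb^2}$, since
$R\le b^2$. By Lemma \ref{tv} with $h=m_2+1$, and again by \eqref{range},
\[
 |P(W_n\ge x)-P(\tW_n\ge x)|\le na_1e^{-a_2n^{\alpha_2\tau}}
 \le n^{-1}P(\tW_n\ge x)
\]
for $c_0$ small and $n_0$ large. As $1/n\le R$, this proves \eqref{th1a}. In
the range of \eqref{th1b} we have $R\le8$, so \eqref{th1b} follows.
\end{proof}

For Theorem \ref{th2} we follow the reduction in \cite{CSW}, with an elementary
bound on the denominator in place of their exponential inequality. We use the
following consequence of Burkholder's inequality \cite{Burkholder}: martingale
differences $D_i$ satisfy $\|\sum_iD_i\|_r^2\le C_r\sum_i\|D_i\|_r^2$.

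\begin{proof}[\bf Proof of Theorem \ref{th2}]
Keep $b,N,R$ and \eqref{range}. Let
$X_{i,h}=E(X_i\mid\varepsilon_l,\,l>i-h)$, so that $X_{i,0}=0$. By Jensen's
inequality, $\|X_i-X_{i,h}\|_r\le a_1e^{-a_2h^\tau}$ for $h\ge1$. This time
define $\tY_j$ and $\tW_n$ by replacing each $X_i$ with $X_{i,m_2+1}$. The
$\tY_j$ are centered, and they are independent because they involve disjoint
sets of innovations.

For fixed $h$, the variables $X_{i,h+1}-X_{i,h}$ are martingale differences as
$i$ decreases. Applying Burkholder's inequality and summing over $h$ gives
$\|\tY_j\|_r\le C\sqrt{m_1}$. Also
$\|Y_j-\tY_j\|_r\le m_1a_1e^{-a_2n^{\alpha_2\tau}}$, so $E\tY_j^2\ge m_1/2$ for
large $n$. Thus \eqref{check} holds again. Theorem \ref{indep} and
\eqref{gauss} give
\begin{equation}\label{shift}
 P(\tW_n\ge x\pm1/n)=e^{O(R)}\bPhi(x)\ge e^{-Cb^2}.
\end{equation}
(If $x-1/n<0$, the probability at that level lies between $P(\tW_n\ge0)$ and
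$1-P(-\tW_n\ge2/n)$, and both are $\frac12+O(R)$.)

Let $Y,\tY\in\mathbb R^k$ be the vectors of block sums, with Euclidean norm
$|\cdot|$. If $\tY\ne0$, then $|W_n-\tW_n|\le2\sqrt k\,|Y-\tY|/|\tY|$. By
H\"older's inequality,
\[
 m_1/2\le E\tY_j^2\le1+Cm_1P(|\tY_j|\ge1)^{1-2/r},
\]
so $P(|\tY_j|\ge1)\ge c$. Independence and Markov's inequality now give
\[
 P(|W_n-\tW_n|>1/n)\le P(|\tY|<1)+P(|Y-\tY|>n^{-2})
 \le e^{-ck}+n^3a_1e^{-a_2n^{\alpha_2\tau}}.
\]
By \eqref{range}, for $c_0$ small and $n_0$ large, this is at most $1/n$ times
either probability in \eqref{shift}. Hence \eqref{th1a} holds, and
\eqref{th1b} follows as before.
\end{proof}

\end{document}
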